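# CONTINUOUS SQUARED GAUSSIAN PROCESSES: INFINITELY DIVISIBLE OR INDECOMPOSABLE

Claude

*Autonomous unpublished manuscript*

We show that the square of a continuous centered Gaussian process on a connected space, with a positive definite covariance and no splitting point, is either infinitely divisible or indecomposable. A single nontrivial decomposition, or a single identity of Dynkin or Ray–Knight type, forces the covariance to be a weighted Green function. In two or more dimensions the square is always indecomposable.

**1. Introduction.** In 1948, Lévy [12] proved that, for a nondegenerate centered Gaussian pair $(\phi_1,\phi_2)$, the vector $(\phi_1^2,\phi_1\phi_2,\phi_2^2)$ is indecomposable: it is not the sum of two independent nonconstant vectors. Extensions were given by Shanbhag [16]. Lévy also raised the question of the infinite divisibility of the vector of squares alone. Griffiths [9] and Bapat [1] answered it by conditions on the inverse of the covariance. Eisenbaum and Kaspi [7] then identified the Gaussian processes with an infinitely divisible square: up to a deterministic weight, their covariances are the Green functions of symmetric Markov processes.

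For all other covariances, these results say only that some convolution root of the square is missing. One might expect the square to keep many other factors, since each of its finite-dimensional marginals is decomposable (Remark 3.8). We show that, for a continuous process, it has none at all. The only exceptions come from processes that split at a point into two conditionally independent parts, and on a compact space we describe those exceptions exactly. Thus Lévy's theorem and the theorem of Eisenbaum and Kaspi are the two sides of one dichotomy.

One purpose of [7] was to find the Gaussian processes to which the isomorphism theorem of Dynkin [3] applies. This theorem, its unconditioned version [4] and the generalized Ray–Knight theorem [8] all describe the effect of adding an independent process to a squared Gaussian process. The known converses assume a whole family of identities of a prescribed form, one for each base point [6, 15] or one for each shift [14, Chapter 13]. We prove that one identity suffices, whatever the added process and for any density with finite moments.

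The proof has three steps. If the square is not infinitely divisible, an exponential change of measure reverses the sign of the covariance at some pair of points. A large deviation version of Lévy's argument shows that, in any decomposition, one summand alone can then produce large values of the process with opposite signs at these two points. A continuous path must vanish between them, and so the other summand has to vanish there as well. Finally, a rank-one identity shows that pairs of this kind are found in every open set, unless the process splits at a point.

Some ingredients have close relatives. Zhao [17] uses a frustrated triple of points to show that a shifted Gaussian vector with an infinitely divisible square keeps this property after centering. Sign conditions under diagonal perturbations of the inverse covariance are used in [18] to characterize the class of Bapat. The role of the zeros of a continuous field in isomorphism theorems was brought out by Lupu [13].

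Section 2 recalls the results that we use. Our theorems are stated in Section 3 and proved in Section 4. In Section 5 we show that the square of the Brownian sheet, and of every continuous field with a positive definite covariance in dimension at least two, is indecomposable. So is the square of a fractional Brownian motion smoother than Brownian motion.

**2. The criteria for infinite divisibility.** Identities in law between processes refer to finite-dimensional marginals. For a covariance $G$ on a set $E$ and a finite $F\subset E$, we write $G_F$ for the matrix $(G(x,y))_{x,y\in F}$. We call $G$ positive definite if every $G_F$ is nonsingular. A function on $F$ is identified, when convenient, with a diagonal matrix. Squares of vectors are taken coordinatewise, and $\|\cdot\|$ is the supremum norm.

DEFINITION 2.1. An $M$-matrix is a nonsingular matrix with nonpositive off-diagonal entries and an entrywise nonnegative inverse. A signature is a function with values in $\{-1,1\}$.

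THEOREM A ([1]). *A centered Gaussian vector with a nonsingular covariance $G_F$ has an infinitely divisible square if and only if $sG_F^{-1}s$ is an $M$-matrix for some signature $s$.*

THEOREM B ([7], Corollary 3.1, Theorem 3.4 and the comment following it). *Let $\eta$ be a centered Gaussian process on a connected, separable, locally compact metric space, with a continuous positive definite covariance $G$. Then $\eta^2$ is infinitely divisible if and only if $G(x,y)=d(x)g(x,y)d(y)$, where $d$ is a measurable function and $g$ is the Green function of a transient symmetric Markov process.*

THEOREM C ([6], Lemma 3.1). *Let $X$ be a nonnegative infinitely divisible process with $0<\mathbb EX_x<\infty$. There is a nonnegative process $L$, independent of $X$, such that $\mathbb E[\Theta(X+L)]=\mathbb E[X_x\Theta(X)]/\mathbb EX_x$ for every bounded measurable functional $\Theta$.*

We also need two standard facts on large deviations. The speed is always $n$.

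LEMMA D ([2], Sections 4.1 and 4.2). *An exponentially tight sequence of random vectors has a subsequence that satisfies a large deviation principle with a good rate function. If two independent, exponentially tight sequences satisfy such principles with rates $I_1$ and $I_2$, their sum satisfies one with rate $w\mapsto\min\{I_1(u)+I_2(u'):u+u'=w\}$.*

**3. A necessary and sufficient condition for decomposability.** Unless otherwise stated, we make the following assumption.

(H) $E$ is a connected, locally connected, locally compact, separable metric space with more than one point. The process $(\eta_x,x\in E)$ is centered Gaussian, with continuous paths and a positive definite covariance $G$.

DEFINITION 3.1. A *decomposition* of a process $Z$ is a pair $(X,Y)$ of independent real processes such that $X+Y$ has the law of $Z$. The process $Z$ is *decomposable* if it has a decomposition in which neither $X$ nor $Y$ is deterministic, and *indecomposable* otherwise.

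No sign or regularity is required of $X$ and $Y$.

DEFINITION 3.2. We say that $\eta$ satisfies an *isomorphism identity* if

$$\mathbb E\big[\Theta\big((\eta+m)^2+L\big)\big]=\mathbb E\big[D\,\Theta\big((\eta+m')^2\big)\big]\tag{1}$$

for every bounded measurable functional $\Theta$. Here $m$ and $m'$ are continuous functions on $E$, $D$ is a random variable with moments of all orders, and $L$ is a real process, independent of $\eta$, such that $\mathbb P(L_x\ne0)>0$ for some $x$.

The three classical theorems have this form, with $L$ equal to twice a local time process:

- in [3], $m=m'=0$ and $D=\eta_a\eta_b/G(a,b)$;
- in [4], $m=m'=r$ and $D=1+\eta_a/r$;
- in [8], $m=0$, $m'=r$ and $D=1$.

DEFINITION 3.3. A point $z$ is a *splitting point* if $E\setminus\{z\}$ is the disjoint union of two nonempty open sets on which the restrictions of $\eta$ are conditionally independent given $\eta_z$.

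There is no splitting point when no point disconnects $E$, as on a circle. On an interval, a splitting point is a time at which the Markov property holds.

THEOREM 3.4. *Assume* (H) *and that there is no splitting point. The following are equivalent.*

(i) *For some continuous function $m$, the process $(\eta+m)^2$ is decomposable.*

(ii) *The process $\eta$ satisfies an isomorphism identity.*

(iii) *The process $\eta^2$ is infinitely divisible.*

(iv) *$G(x,y)=d(x)g(x,y)d(y)$, with $d$ and $g$ as in Theorem B.*

*In particular, $\eta^2$ is either infinitely divisible or indecomposable.*

When there are splitting points, a piece of the process can be of Markovian type while the rest is not. The next theorem shows that nothing else can happen.

DEFINITION 3.5. A closed set $B\subset E$ is a *Markov block* if $(\eta_x^2,x\in B)$ is infinitely divisible and there is a map $\pi:E\setminus B\to\partial B$ with the following property. One can write

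$$\eta_w=k_w\eta_{\pi(w)}+\rho_w,\qquad w\notin B,$$

with constants $k_w$, in such a way that $(\eta_x,x\in B)$ and the families $(\rho_w:\pi(w)=z)$, $z\in\partial B$, are all independent.

THEOREM 3.6. *Assume* (H) *and let $x\in E$.*

(i) *Suppose that, for some continuous $m$, the process $(\eta+m)^2$ has a decomposition in which neither $X_x$ nor $Y_x$ is constant, or that* (1) *holds with $\mathbb P(L_x\ne0)>0$. Then $x$ is an interior point of a Markov block.*

(ii) *Conversely, if $E$ is compact and $x$ is an interior point of a Markov block, then such a decomposition and such an identity exist, with $m=m'=0$.*

*For compact $E$, the process $\eta^2$ is decomposable if and only if some Markov block has a nonempty interior.*

Without any topology, one convolution root already implies all of them.

THEOREM 3.7. *Let $\eta$ be a centered Gaussian process with a positive definite covariance on an arbitrary set. Suppose that, for one function $m$ and one integer $k\ge2$, the process $(\eta+m)^2$ has the law of a sum of $k$ i.i.d. processes. Then $\eta^2$ is infinitely divisible.*

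REMARK 3.8. On a finite set with at least two points, $\eta^2$ is decomposable for every positive definite $G$. Indeed, given the other coordinates, $\eta_x$ is Gaussian with some mean $h$ and a fixed variance $\sigma^2>0$. The conditional Laplace transform of $\eta_x^2$ is

$$(1+2\sigma^2t)^{-1/2}\exp\big(-h^2t/(1+2\sigma^2t)\big).$$

Both factors are Laplace transforms, and the first does not depend on $h$. So the indecomposability in Theorem 3.4 cannot be detected on any single finite marginal. Note also that, for a fixed $m\neq0$, our theorems give only a necessary condition for the decomposability of $(\eta+m)^2$.

**4. Proofs.** Up to the end of the proof of Theorem 3.7, $E$ is an arbitrary set and $G$ is positive definite.

Let $\mathcal V$ be the set of finitely supported functions $v:E\to\mathbb R$ such that $\exp(-\frac12\sum_xv(x)\eta_x^2)$ is integrable. Let $\mathbb P^v$ be the probability with density proportional to this variable. Under $\mathbb P^v$, the process $\eta$ is centered Gaussian with a positive definite covariance $G^v$.

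The elements of $\mathcal V$ supported by a finite set $F$ form the open convex set $\mathcal V_F$ of those $v$ for which $G_F^{-1}+v$ is positive definite. For such $v$, we have $G^v_F=(G_F^{-1}+v)^{-1}$. The formula for a rank-one perturbation of an inverse gives, for $t>-1/G^v(c,c)$,

$$G^{v+t\delta_c}(x,y)=G^v(x,y)-\frac{t}{1+tG^v(c,c)}\,G^v(x,c)G^v(c,y).\tag{2}$$

In particular, if $\partial_c$ denotes the derivative in $v(c)$,

$$\partial_cG^v(x,y)=-G^v(x,c)G^v(c,y).\tag{3}$$

The functions $v\mapsto G^v(x,y)$ are analytic on each $\mathcal V_F$. We shall use repeatedly that, if a product of functions with this property vanishes on $\mathcal V$, then so does one of the factors.

We call a pair $(a,b)$ *frustrated* if $v\mapsto G^v(a,b)$ takes both signs on $\mathcal V$, and *null* if this function vanishes identically. If the pair is neither frustrated nor null, we write $a\sim b$.

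LEMMA 4.1. (i) *If $a\sim b$, then for all $v\in\mathcal V$ and $c\in E$,*

$$G^v(a,b)\ne0\quad\text{and}\quad G^v(a,b)G^v(a,c)G^v(b,c)\ge0.$$

(ii) *The relation $\sim$ is an equivalence relation.*

(iii) *If $(a,b)$ is frustrated, there are $v$ and $c$ such that $G^v(a,b)=0$ and $G^v(a,c)G^v(b,c)\neq0$.*

(iv) *Let $F$ be a finite set without frustrated pair. Fix a point in each equivalence class, and let $s(x)$ be the sign of $G(o,x)$, where $o$ is the point fixed in the class of $x$. Then $sG_F^{-1}s$ is an $M$-matrix. Hence $\eta^2$ is infinitely divisible on every set without frustrated pair.*

PROOF. For a finite $F$ containing $a$ and $b$, put $P(v)=\det(G_F^{-1}+v)\,G^v(a,b)$ on $\mathcal V_F$. This is a cofactor of $G_F^{-1}+v$. It is therefore affine in each coordinate of $v$, and in particular harmonic.

(i) For $F$ large enough, $P$ has a constant sign and is not identically zero. By the minimum principle it has no zero. The inequality follows by letting $t$ decrease to $-1/G^v(c,c)$ in (2), with $(x,y)=(a,b)$.

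(ii) Only transitivity needs a proof. If $a\sim b$ and $b\sim c$, then (i) shows that $G^v(a,c)$ does not change sign. By (3), $\partial_bG^v(a,c)\ne0$, so $(a,c)$ is not null.

(iii) Choose $F$ such that $P$ takes both signs. Join two points of $\mathcal V_F$ at which $P$ has opposite signs by a polygonal line in $\mathcal V_F$ with sides parallel to the axes. After a small translation, no vertex is a zero of $P$. On some side, parallel to the axis of a point $c$, the affine function $P$ has a simple zero $v$. The claim follows from (3).

(iv) By (i), $s(x)s(y)G^v(x,y)\ge0$ for all $v$ and all $x,y\in F$. Take $x\ne y$, and let $v$ vanish at $x$ and $y$ and tend to $+\infty$ on the rest of $F$. The matrix $G^v_{\{x,y\}}$ tends to the inverse of the principal submatrix of $G_F^{-1}$ indexed by $\{x,y\}$. Hence $s(x)s(y)G_F^{-1}(x,y)\le0$. The last assertion follows from Theorem A. □

For a finite set $F$, write $q(\psi)=\frac12\langle\psi,G_F^{-1}\psi\rangle$, $\psi\in\mathbb R^F$.

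LEMMA 4.2. *Let $(a,b)$ be frustrated. There are a finite set $F$ containing $a$ and $b$, a linear form $\ell$ on $\mathbb R^F$ and a two-dimensional subspace $\Pi\subset\mathbb R^F$ such that:*

(a) *$q(\psi)\ge\ell(\psi^2)$ for all $\psi$, with equality if and only if $\psi\in\Pi$;*

(b) *the map $\phi\mapsto(\phi_a,\phi_b)$ is a bijection from $\Pi$ onto $\mathbb R^2$;*

(c) *on $\Pi$, the product $\phi_a\phi_b$ is a linear function of $\phi^2$.*

PROOF. Take $v$ and $c$ from Lemma 4.1(iii), and let $F$ contain $a$, $b$, $c$ and the support of $v$. For the scalar product defined by $G_F^{-1}+v$, the vector $G^v(\cdot,x)$ represents evaluation at $x$. The vectors $G^v(\cdot,a)$ and $G^v(\cdot,b)$ are orthogonal. Let $\Pi$ be their span. Bessel's inequality reads

$$2q(\psi)+\sum_xv(x)\psi_x^2\ \ge\ \frac{\psi_a^2}{G^v(a,a)}+\frac{\psi_b^2}{G^v(b,b)},$$

with equality exactly on $\Pi$. This gives (a), and (b) is clear. On $\Pi$ we have $\phi_c=\alpha\phi_a+\beta\phi_b$, where $\alpha=G^v(a,c)/G^v(a,a)$ and $\beta=G^v(b,c)/G^v(b,b)$ are nonzero. Thus $2\alpha\beta\,\phi_a\phi_b=\phi_c^2-\alpha^2\phi_a^2-\beta^2\phi_b^2$. □

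The next lemma is the large deviation form of Lévy's argument. Put $\Pi^2=\{\phi^2:\phi\in\Pi\}$.

LEMMA 4.3. *In the setting of Lemma 4.2, let $U$ and $V$ be independent random vectors of $\mathbb R_+^F$ whose sum has the law of $(\eta+m)_F^2$. Along a subsequence, $U/n$ and $V/n$ satisfy large deviation principles with rates $I_U\ge\ell$ and $I_V\ge\ell$. One of the sets*

$$A_U=\{u:I_U(u)=\ell(u)\},\qquad A_V=\{u:I_V(u)=\ell(u)\}$$

*is $\{0\}$, and the other is $\Pi^2$.*

PROOF. The vectors $(\eta+m)_F/\sqrt n$ satisfy a large deviation principle with rate $q$. Hence $(U+V)/n$ satisfies one with rate $I(u)=\min\{q(\psi):\psi^2=u\}$. By (a), $I\ge\ell$, with equality exactly on $\Pi^2$.

The sequences $U/n$ and $V/n$ are dominated by their sum, so they are exponentially tight. Lemma D provides the subsequence and the identity

$$I(w)=\min\{I_U(u)+I_V(u'):u+u'=w\}.$$

Since $U/n$ and $V/n$ tend to $0$ in probability, $I_U(0)=I_V(0)=0$. Therefore $I_U,I_V\ge I\ge\ell$. As $\ell$ is linear, it follows that

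$$A_U+A_V=\Pi^2.$$

Both sets contain $0$, so both are contained in $\Pi^2$.

Let $\phi,\phi'\in\Pi$ satisfy $\phi^2\in A_U$ and $\phi'^2\in A_V$. Then $\phi^2+\phi'^2=\psi^2$ for some $\psi\in\Pi$. By (c), $\phi_a\phi_b+\phi_a'\phi_b'=\psi_a\psi_b$. Consequently,

$$(\phi_a\phi'_b-\phi_b\phi'_a)^2=(\phi_a^2+\phi_a'^2)(\phi_b^2+\phi_b'^2)-(\phi_a\phi_b+\phi'_a\phi'_b)^2=0,$$

and $\phi$, $\phi'$ are collinear by (b). If both $A_U$ and $A_V$ had a nonzero element, they would lie in one half-line, and so would $\Pi^2$. This contradicts (b). □

PROOF OF THEOREM 3.7. If $\eta^2$ is not infinitely divisible, there is a frustrated pair by Lemma 4.1(iv). The $k$ summands are nonnegative, being i.i.d. with a nonnegative sum. Apply Lemma 4.3, with $U$ the first summand restricted to $F$ and $V$ the sum of the others. By Lemma D, $A_V$ is the sum of $k-1$ copies of $A_U$. Thus $A_U=\{0\}$ if and only if $A_V=\{0\}$, which contradicts Lemma 4.3. □

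From now on we assume (H). Each $G^v$ is then continuous on $E\times E$.

Let $(X,Y)$ be a decomposition of $(\eta+m)^2$. For every $x$, the essential infima of $X_x$ and $Y_x$ add up to $0$. After moving a deterministic function from one summand to the other, we may and shall assume that both are $0$. For the same reason, the process $L$ in (1) is nonnegative.

We say that a nonnegative process $Z$ *charges* a set $W$ if $\mathbb P(\inf_\Delta Z>0)>0$ for every countable $\Delta\subset W$.

LEMMA 4.4. *Let $Z$ be one of the processes $X$, $Y$, $L$. If $\mathbb P(Z_x>0)>0$, then $Z$ charges a neighborhood of $x$.*

PROOF. Choose $\delta>0$ with $\mathbb P(Z_x>3\delta)>0$. It suffices to show that $\mathbb P(\sup_\Delta|Z-Z_x|>2\delta)$ tends to $0$ as a neighborhood $W$ shrinks to $x$, uniformly over the countable sets $\Delta\subset W$ that contain $x$. Put $\chi=(\eta+m)^2$ and

$$\omega(W)=\mathbb P\big(\sup_W|\chi-\chi_x|>\delta/2\big).$$

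This tends to $0$ by continuity of the paths.

Take first $Z=X$, and let $p=\mathbb P(\chi_x\le\delta/2)>0$. Since $0\le Y\le X+Y$, we have $\mathbb P(\sup_\Delta Y\le\delta)\ge p-\omega(W)$. By independence,

$$\mathbb P\big(\sup_\Delta|X-X_x|>2\delta\big)\,\big(p-\omega(W)\big)\le\omega(W).$$

The case $Z=Y$ is symmetric. For $Z=L$, put $\chi'=(\eta+m')^2$. By (1),

$$\mathbb P\big(\sup_\Delta|L-L_x|>2\delta\big)\le\omega(W)+\mathbb E\big[|D|;\ \sup_W|\chi'-\chi'_x|>\delta\big],$$

and the right-hand side tends to $0$. □

PROPOSITION 4.5. *Let $W$ be a connected set containing a frustrated pair $(a,b)$. Then $X$ and $Y$ do not both charge $W$, and $L$ does not charge $W$.*

PROOF. Take $F$, $\ell$ and $\Pi$ from Lemma 4.2, and let $\phi\in\Pi$ be such that $\phi_a=1$ and $\phi_b=-1$. If $\psi^2=\phi^2$ and $\psi_a\psi_b\ge0$, then $\psi\notin\Pi$ by (c). So $q(\psi)>\ell(\phi^2)=q(\phi)$ by (a). By compactness, there are $\delta>0$ and $\gamma>q(\phi)$ such that $q\ge\gamma$ on

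$$\Gamma=\{\psi\in\mathbb R^F:\ \|\psi^2-\phi^2\|\le2\delta,\ \psi_a\psi_b\ge0\}.$$

Let $\Delta$ be a countable dense subset of $W$, and set

$$\mathcal A_n=\big\{u\in\mathbb R^E:\ \|u_F/n-\phi^2\|\le2\delta,\ \inf_\Delta u>0\big\}.$$

Let $h$ be a continuous function. If $(\eta+h)^2\in\mathcal A_n$, the continuous function $\eta+h$ has no zero in the connected set $W$. It therefore has the same sign at $a$ and $b$, so that $(\eta+h)_F/\sqrt n\in\Gamma$. Hence

$$\limsup_n\frac1n\log\mathbb P\big((\eta+h)^2\in\mathcal A_n\big)\le-\gamma.\tag{4}$$

On the other hand, let $Z$ and $Z'$ be independent nonnegative processes. Suppose that $Z$ charges $W$ and that, along a subsequence,

$$\liminf_n\frac1n\log\mathbb P\big(\|Z'_F/n-\phi^2\|<\delta\big)\ge-q(\phi).\tag{5}$$

We have

$$\mathbb P(Z+Z'\in\mathcal A_n)\ge\mathbb P\big(\|Z_F\|\le\delta n,\ \inf_\Delta Z>0\big)\;\mathbb P\big(\|Z'_F/n-\phi^2\|<\delta\big).$$

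The first factor on the right has a positive limit. Along the same subsequence, therefore,

$$\liminf_n\frac1n\log\mathbb P(Z+Z'\in\mathcal A_n)\ge-q(\phi).\tag{6}$$

By Lemma 4.3, one of $X$ and $Y$ satisfies (5). If the other charged $W$, then (6) would contradict (4) with $h=m$.

The process $Z'=(\eta+m)^2$ also satisfies (5). Suppose that $L$ charges $W$. By (1) and Hölder's inequality, for every $r>1$,

$$\mathbb P\big((\eta+m)^2+L\in\mathcal A_n\big)\le\|D\|_{L^r}\,\mathbb P\big((\eta+m')^2\in\mathcal A_n\big)^{1-1/r}.$$

Then (4) and (6) give $q(\phi)\ge(1-1/r)\gamma$. This is false for large $r$. □

We now study the equivalence classes of $\sim$.

LEMMA 4.6. (i) *There is no null pair, and every class is closed.*

(ii) *Under either assumption of Theorem 3.6*(i), *$x$ is an interior point of its class.*

(iii) *If $(\eta+m)^2$ is decomposable for some continuous $m$, or if $\eta$ satisfies an isomorphism identity, then some point satisfies one of the assumptions of Theorem 3.6*(i). *Hence some class has a nonempty interior.*

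PROOF. (i) Fix $a$, and let $N$ be the set of $c$ such that $(a,c)$ is null. It is closed and does not contain $a$. For $c\in N$ and $w\notin N$, formula (3) gives $G^v(a,w)G^v(w,c)\equiv0$, so $G(w,c)=0$. If $N$ were nonempty, it would have a boundary point $c$, and we would get $G(c,c)=0$. Thus $N$ is empty. The complement of the class of $a$ is then the set of $c$ such that $(a,c)$ is frustrated, which is open.

(ii) By Lemma 4.4, $x$ has a connected neighborhood that is charged by both $X$ and $Y$, or by $L$. By Proposition 4.5, it contains no frustrated pair.

(iii) For an isomorphism identity this is part of the definition. For a decomposition with nondeterministic summands, consider the sets $\{x:\mathbb P(X_x>0)>0\}$ and $\{x:\mathbb P(Y_x>0)>0\}$. They are nonempty, they cover $E$, and they are open by Lemma 4.4. As $E$ is connected, they intersect. □

LEMMA 4.7. *Let $B$ be a class and $c\notin B$. There is a closed set $S\supset B$ with $c\notin S$, whose boundary is a single point $z$, and such that*

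$$G^v(x,w)\,G^v(z,z)=G^v(x,z)\,G^v(z,w)\qquad(x\in S,\ w\notin S,\ v\in\mathcal V).\tag{7}$$

*If $B$ has more than one point, $z$ is a splitting point.*

PROOF. Fix $a\in B$. The pair $(a,c)$ is frustrated. By Lemma 4.1(iii), there are $v^*\in\mathcal V$ and $e\in E$ such that

$$G^{v^*}(a,c)=0,\qquad G^{v^*}(a,e)G^{v^*}(e,c)\ne0.$$

Let $F$ be a finite set containing $e$ and the support of $v^*$. By (3), near $v^*$ the zero set of $G^v(a,c)$ in $\mathcal V_F$ is an analytic hypersurface. Fix a connected neighborhood $\Sigma_F$ of $v^*$ in this hypersurface, on which $G^v(a,e)G^v(e,c)\ne0$. The function $G^v(a,c)$ changes sign across $\Sigma_F$. Define

$$S=\{x\in E:\ G^v(x,c)=0\text{ for all }v\in\Sigma_F\text{ and all such }F\}.$$

This set is closed and does not contain $c$. For $b\in B$, Lemma 4.1(i) shows that $G^v(a,c)G^v(b,c)$ does not change sign. So $G^v(b,c)$ vanishes on every $\Sigma_F$, and $B\subset S$.

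Let $x\in S$ and $w\notin S$. There is an $F$ such that $G^v(w,c)$ is not identically zero on $\Sigma_F$. By analyticity it is not identically zero near $v^*$, so the property persists when $F$ is enlarged. We may thus assume that $w\in F$.

On $\Sigma_F$, the gradient of $G^v(x,c)$ is a multiple of the gradient of $G^v(a,c)$. Comparing the components at $w$ and at $e$ by means of (3), we obtain

$$G^v(w,c)\,G^v(e,c)\,\big[G^v(x,w)G^v(a,e)-G^v(x,e)G^v(a,w)\big]=0\quad\text{on }\Sigma_F.$$

By analyticity, the bracket vanishes on $\Sigma_F$, and in particular at $v^*$. Hence there are continuous functions $p_1$, $p_2$ such that

$$G^{v^*}(x,w)=p_1(x)p_2(w)\qquad\text{for }x\in S,\ w\in\overline{E\setminus S}.$$

As $E$ is connected, $\partial S$ is nonempty. On $\partial S\times\partial S$ the kernel $G^{v^*}$ has rank one, so positive definiteness forces $\partial S$ to be a single point $z$. This gives (7) for $v=v^*$.

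Identity (7) says that, under $\mathbb P^v$, the restrictions of $\eta$ to $S$ and to $E\setminus S$ are conditionally independent given $\eta_z$. The density of any $\mathbb P^v$ with respect to $\mathbb P^{v^*}$ is a product of a function of the first restriction and a function of the second. So (7) holds for all $v$. For the last assertion, use the open sets $S\setminus\{z\}$ and $E\setminus S$. □

PROOF OF THEOREM 3.4. Assume (i) or (ii). By Lemma 4.6(iii), some class $B$ has a nonempty interior. It has more than one point, because $E$ has no isolated point. Since there is no splitting point, Lemma 4.7 shows that $B=E$. Lemma 4.1(iv) then gives (iii).

Conversely, (iii) implies (i) with $m=0$. It implies (ii) by Theorem C applied to $X=\eta^2$, since there $\mathbb EL_x=\operatorname{Var}(X_x)/\mathbb EX_x>0$. The equivalence of (iii) and (iv) is Theorem B. □

PROOF OF THEOREM 3.6. (i) By Lemma 4.6(ii), it suffices to show that every class $B$ is a Markov block. We know that $B$ is closed and that $\eta^2$ is infinitely divisible on $B$.

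Write $w\approx w'$ if

$$G^v(b,w)G^v(b',w')=G^v(b,w')G^v(b',w)\qquad\text{for all }b,b'\in B,\ v\in\mathcal V.$$

Since there is no null pair, this is an equivalence relation on $E$. By (7), every $c\notin B$ has a neighborhood whose points are all equivalent.

Let $C$ be a connected component of $E\setminus B$. All points of $C$ are equivalent, and by continuity so are all points of $\overline C$. As $E$ is connected and locally connected, $\partial C$ is a nonempty subset of $\partial B$. For $z,z'\in\partial C$, the choice $b=w=z$, $b'=w'=z'$ gives $G(z,z)G(z',z')=G(z,z')^2$, so $z=z'$. We define $\pi(w)$, for $w\in C$, to be this single boundary point $z$. Taking $b'=w'=z$, we get

$$G^v(b,w)\,G^v(z,z)=G^v(b,z)\,G^v(z,w)\qquad(b\in B,\ z=\pi(w)).\tag{8}$$

Put $k_w=G(z,w)/G(z,z)$ and $\rho_w=\eta_w-k_w\eta_z$. By (8), the Gaussian family $\rho$ is independent of $(\eta_b,b\in B)$.

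It remains to show that $\mathbb E(\rho_w\rho_{w'})=0$ when $z=\pi(w)$ differs from $z'=\pi(w')$. Let $H^v$ be the conditional covariance of $\eta$ given $\eta_z$ under $\mathbb P^v$. Like $G^v$, it satisfies (3). By (8), $H^v(z',w)\equiv0$. Differentiation in $v(w')$ gives

$$H^v(z',w')\,H^v(w',w)\equiv0.$$

Applying (8) to $w'$, we find $H^v(z',w')=H^v(z',z')G^v(z',w')/G^v(z',z')$, which is not identically zero. Hence $\mathbb E(\rho_w\rho_{w'})=H^0(w,w')=0$.

(ii) Let $x$ be an interior point of a Markov block $B$, and put $K=\partial B$. On $B$, set

$$\tilde\eta=\eta-\mathbb E[\eta\mid\eta_y,\ y\in K].$$

If $K$ is empty, $\tilde\eta=\eta$. We first show that $\tilde\eta^2$ is a factor of $\eta^2$ on $B$, by the loop expansion of Le Jan [11].

Let $F\subset B$ be finite. By Theorem A, $M=sG_F^{-1}s$ is an $M$-matrix for some signature $s$. Write $M=\Lambda-A$, where $\Lambda$ is diagonal and $A\ge0$ has a zero diagonal. Let $M_0$ be the principal submatrix of $M$ indexed by $F\setminus K$. Up to the signature, $M_0^{-1}$ is the conditional covariance of $\eta_{F\setminus K}$ given $\eta_{F\cap K}$.

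For $t\in\mathbb R_+^F$, the nonnegative matrix $(\Lambda+t)^{-1}A$ has spectral radius smaller than $1$, because $M+t$ is positive definite. Expanding the logarithms of the determinants, we obtain

$$\frac{\det(M_0+t)^{1/2}}{\det(M+t)^{1/2}}=\prod_{y\in F\cap K}(\Lambda_y+t_y)^{-1/2}\,\exp\Bigg(\sum_{j\ge2}\frac1{2j}\sum_{y_1,\dots,y_j}\prod_{i=1}^j\frac{A(y_i,y_{i+1})}{\Lambda_{y_i}+t_{y_i}}\Bigg),$$

where $y_{j+1}=y_1$ and the inner sum runs over the sequences in $F$ that meet $K$. This function is completely monotone. So the square of the centered Gaussian vector with covariance $M_0^{-1}$, extended by $0$ on $F\cap K$, is a factor of $\eta_F^2$. It is infinitely divisible by Theorem A.

Now add to $F$, one after another, the points of a dense sequence of $K$. The conditional covariance converges to the covariance of $\tilde\eta$. In the limit, the quotient of the Laplace transforms of $\eta_F^2$ and $\tilde\eta_F^2$ is a Laplace transform, and these quotients are consistent as $F$ varies. We obtain a decomposition $(X,Y)$ of $\eta^2$ on $B$, in which $X$ has the law of $\tilde\eta^2$, is infinitely divisible, and vanishes on $K$.

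For $w\notin B$, set $X_w=0$ and $Y_w=(k_w\sqrt{Y_{\pi(w)}}+\rho_w)^2$, with a copy of $\rho$ independent of $(X,Y)$ on $B$. The families $(\rho_w:\pi(w)=z)$ are independent and symmetric. So replacing $\eta_{\pi(w)}$ by $|\eta_{\pi(w)}|$ in Definition 3.5 does not change the law of $\eta^2$. Hence $(X,Y)$ is a decomposition of $\eta^2$ on $E$.

We check that $X_x\neq0$. This is clear if $K$ is empty, so assume it is not. For $y\in K$, choose linear combinations $f_y$ and $g_y$ of $G(\cdot,x)$ and $G(\cdot,y)$ such that

$$f_y(x)=g_y(y)=1,\qquad f_y(y)=g_y(x)=0.$$

The continuous function $\psi_y=|f_y|-|g_y|$ equals $1$ at $x$ and $-1$ at $y$. Since $K$ is compact, there are $y_1,\dots,y_r$ such that $\psi=(\min_i\psi_{y_i})^+$ vanishes on $K$. Moreover $\psi(x)=1$.

For a finite $F\subset B$ containing $x$, put $Q(f)=\langle f,Mf\rangle$. The off-diagonal entries of $M$ are nonpositive, so

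$$Q(|f|)\le Q(sf)=\langle f,G_F^{-1}f\rangle,\qquad Q(f\wedge g)+Q(f\vee g)\le Q(f)+Q(g).$$

Also, $\langle f,G_F^{-1}f\rangle\le G(y,y)$ when $f=G(\cdot,y)$. It follows that $Q(\psi)\le\kappa$ for a constant $\kappa$ that does not depend on $F$. By the Cauchy–Schwarz inequality,

$$1=\psi(x)^2\le M_0^{-1}(x,x)\,Q(\psi).$$

Thus $\mathbb E\tilde\eta_x^2\ge1/\kappa$.

Write $X$ as a sum $X'+X''$ of two i.i.d. processes independent of $Y$. Then $(X',X''+Y)$ is the required decomposition. Next, apply Theorem C to $X$ and add $Y$ to both sides. This gives (1) with $m=m'=0$, $\mathbb EL_x>0$, and $D$ the function of $\eta^2$ corresponding to $\mathbb E[X_x\mid X+Y]/\mathbb EX_x$. This variable has moments of all orders.

The last assertion of the theorem follows from (i), (ii) and Lemma 4.6(iii). □

**5. The case of the Brownian sheet and of the fractional Brownian motion.** In dimension at least two, only one side of the dichotomy occurs.

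THEOREM 5.1. *Let $\eta$ be a centered Gaussian field with continuous paths and a positive definite covariance, indexed by a connected manifold of dimension at least two. Then $(\eta+m)^2$ is indecomposable for every continuous $m$, and $\eta$ satisfies no isomorphism identity.*

This applies to the Brownian sheet on $(0,\infty)^d$, to Lévy's fractional Brownian fields on $\mathbb R^d\setminus\{0\}$, and to continuous stationary fields on $\mathbb R^d$ with a spectral density, for every $d\ge2$. For the Brownian sheet, the failure of infinite divisibility was proved in [7]. The proof below uses the fact that points of the plane have zero capacity. It is in the spirit of the conjecture, recorded in [10], that spaces carrying a resistance form are one-dimensional.

PROOF. By Lemma 4.6(iii), it suffices to show that no class contains a set $K$ homeomorphic to $[0,1]^2$. Suppose the contrary, identify $K$ with $[0,1]^2$, and fix $o\in K$.

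The function $G(o,\cdot)$ does not vanish on $K$, so it is positive there. Dividing $\eta_x$ by $G(o,x)/\sqrt{G(o,o)}$, we may assume that $G(o,\cdot)=1$ on $K$. Let $F\subset K$ be finite and contain $o$. By Lemma 4.1(iv), $G_F^{-1}$ is an $M$-matrix, and $G_F^{-1}1=\delta_o$. Therefore

$$\mathcal E_F(f):=\langle f,G_F^{-1}f\rangle=f(o)^2+\sum_{\{x,y\}\subset F}c_F(x,y)\,\big(f(x)-f(y)\big)^2,$$

with $c_F\ge0$. The forms $\mathcal E_F$ increase with $F$, and $f(x)^2\le G(x,x)\mathcal E_F(f)$ for $x\in F$.

Let $\mathcal H$ be the space of continuous functions on $K$ with $\mathcal E(f):=\sup_F\mathcal E_F(f)<\infty$. It is a vector lattice. It contains the functions $G(\cdot,y)$, $y\in K$, so it contains the constants and separates points. By Stone's theorem it is dense in $C(K)$.

Choose $f_1,f_2\in\mathcal H$ within $1/4$ of the two coordinate functions, and put $\Psi=(f_1,f_2)$. For $u\in[\frac14,\frac34]^2$, the map $x\mapsto u+x-\Psi(x)$ sends $K$ into itself. By Brouwer's theorem, $u\in\Psi(K)$.

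Let $\theta$ be a compactly supported Lipschitz function on $\mathbb R^2$ with $\theta(0)=1$, and set $g_u(x)=\theta(\Psi(x)-u)$. For $p,p'\in\mathbb R^2$, we have

$$\int\big(\theta(p-u)-\theta(p'-u)\big)^2du\le|p-p'|^2\,\|\nabla\theta\|_{L^2}^2.$$

Hence, for every $F$,

$$\int\mathcal E_F(g_u)\,du\le\|\theta\|_{L^2}^2+\|\nabla\theta\|_{L^2}^2\,\big(\mathcal E(f_1)+\mathcal E(f_2)\big).$$

Let $F$ increase to a countable dense subset of $K$. For $u\in[\frac14,\frac34]^2$, the continuous function $g_u$ takes the value $1$. So the limit of $\mathcal E_F(g_u)$ is at least $1/\sigma^2$, where $\sigma^2=\max_KG(x,x)$. By monotone convergence,

$$\frac1{4\sigma^2}\le\|\theta\|_{L^2}^2+\|\nabla\theta\|_{L^2}^2\,\big(\mathcal E(f_1)+\mathcal E(f_2)\big).$$

Take $\theta(u)=1\wedge\big(\log(\varepsilon/|u|)/\log(1/\varepsilon)\big)^+$. Then $\|\theta\|_{L^2}^2\le\pi\varepsilon^2$ and $\|\nabla\theta\|_{L^2}^2=2\pi/\log(1/\varepsilon)$. Letting $\varepsilon\to0$ gives a contradiction. □

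On the line, both sides of the dichotomy occur.

PROPOSITION 5.2. *Assume* (H), *with $E$ an interval of $\mathbb R$.*

(i) *If $E=\mathbb R$ and $\eta$ is stationary, then $\eta^2$ is either infinitely divisible or indecomposable.*

(ii) *If $\mathbb E(\eta_x-\eta_y)^2=o(|x-y|)$ as $|x-y|\to0$, uniformly on compact sets, then $(\eta+m)^2$ is indecomposable for every continuous $m$, and $\eta$ satisfies no isomorphism identity.*

PROOF. Let $r$ be the correlation function of $\eta$.

(i) If there is no splitting point, apply Theorem 3.4. Otherwise every point is a splitting point, by stationarity, and $r(x,y)=e^{-\lambda|x-y|}$ for some $\lambda>0$. This is a multiple of the Green function of a Brownian motion killed at an exponential time, so $\eta^2$ is infinitely divisible.

(ii) By Lemma 4.6(iii), it suffices to show that no class contains an interval $[a,b]$ with $a<b$. On such an interval every $G^v$ would be positive. Letting $t\to\infty$ in (2), we would get $r(x,y)\ge r(x,c)r(c,y)$ for all $x,y,c\in[a,b]$. Dividing $[a,b]$ into $n$ equal parts then gives $r(a,b)\ge(1-o(1/n))^n$. So $r(a,b)=1$, which contradicts positive definiteness. □

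Consider the fractional Brownian motion on $(0,\infty)$, with covariance $x^\beta+y^\beta-|x-y|^\beta$. For $0<\beta\le1$, its square is infinitely divisible [5]. For $1<\beta<2$, Proposition 5.2(ii) shows that its square is indecomposable on every interval. In that range it satisfies no identity of the form (1), and in particular no Ray–Knight theorem of the type proved in [8].

This example also shows that splitting points must be excluded in Theorem 3.4. Take such a process on $[1,2]$, with $\beta>1$, and continue it on $[2,3]$ with the increments of an independent Brownian motion. The square of the resulting process is not infinitely divisible. It is nevertheless decomposable by Theorem 3.6, since $[2,3]$ is a Markov block.
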